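\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\def\proof{\vspace{2ex}\noindent{\bf Proof.} }
\def\endproof{\hfill$\diamond$\vspace{2ex}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\spinc}{{\mathrm{Spin}}^c}
\newcommand{\HM}{\check{HM}}
\newcommand{\CPb}{\overline{\C P}{}^2}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Exact triangles in Seiberg-Witten-Floer theory:\\ exactness by reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a knot in an oriented homology 3-sphere $Y$, and let $Y_1$ and $Y_0$ be the results of $+1$ and $0$ surgery on it. Building on \cite{CMW}, Marcolli and Wang \cite{MW3} arranged the integral Floer complexes generated by the irreducible monopoles on these manifolds in a distinguished triangle
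\begin{equation}\label{triangle}
C_*(Y_1)\longrightarrow C_*(Y)\longrightarrow \bigoplus_k C_*(Y_0,\s_k)\longrightarrow C_*(Y_1)[-1],
\end{equation}
whose maps count monopoles on the surgery cobordisms. Their argument stretches the boundary torus of the knot complement and describes the limits by holomorphic triangles.

The proof now in use is due to Kronheimer, Mrowka, Ozsv\'ath and Szab\'o \cite{KMOS}. They work modulo 2 with the complexes $\check C$ of \cite{KM}, which include reducibles. The argument was carried over to $\mathbb Q$ in \cite{LRS}, to $\Z[i]$ in \cite{Fre}, and to $\Z$ by Qiu and Ye \cite{QY}. It rests on a pentagon of metrics on the composite of three cobordisms. Three of the edges split off interior pieces, bounded by $S^3$, $S^3$ and $S^1\times S^2$. One has to glue in families on manifolds with three or more ends, compute parameterized moduli spaces on the interior pieces, and follow the orientations through that computation.

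In this paper we remove these steps. Our families live on ordinary cobordisms with two ends, and none of their moduli spaces is ever computed. The only interior neck occurs in a comparison of two ordinary cobordism maps.

We first note that two consecutive cobordisms contain a sphere of square $-1$. The reflection in this sphere pairs off the $\spinc$ structures, so a path from a metric to its reflection gives a null-homotopy of the composite map. Three consecutive cobordisms contain two such spheres, hence carry two null-homotopies. Their difference $\Phi$ is an endomorphism of Floer homology, and exactness follows once $\Phi$ is invertible.

We then determine $\Phi$ by counting with a twisting parameter $t$. The two terms paired by a reflection now differ by a factor $t^{2j+1}$, and the derivative at $t=1$ expresses a Bockstein of $\Phi$ through ordinary cobordism maps. Surgery on a loop has the same effect as this Bockstein. With the blow-up formula this gives
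\begin{equation}\label{theta}
\Theta=1+\sum_{j\geq1}\pm(2j+1)\,U^{j(j+1)/2}
\end{equation}
as the value of $\pm\Phi$, apart from a nilpotent term which is absent for homology spheres. The triangle for $\check C$ over $\Z$ follows, for all metrics and admissible perturbations (Theorem \ref{main}).

In the last Section we deduce (\ref{triangle}) for the irreducible complexes over $\Z$, with all three maps given by signed counts of irreducible monopoles (Theorem \ref{irred}). The homology of these complexes depends on a chamber \cite{Fr}, so the perturbations have to be chosen, as they are in \cite{MW3}.

Our form of (\ref{triangle}) is not word for word that of \cite{MW3}. There a special perturbation matches the generators, so that the sequence is short exact as it stands. The complex of $Y_0$ is given an integer grading, only the degree preserving parts of the maps are kept, and a truncated Novikov complex is used for $\s_0$ \cite{MW4}. {\em These refinements are not proved here.} We use other perturbations and keep the whole differential and all $\spinc$ structures. We obtain a short exact sequence after replacing $C_*(Y)$ by a mapping cylinder, and the third cobordism map is the connecting homomorphism followed by the automorphism $\Phi$. The sum over $\spinc$ structures is essential to the argument, since the composite vanishes by cancellation in pairs.

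Several ingredients are borrowed. The cyclic scheme and Lemma \ref{split} come from \cite{KMOS}, Lemma \ref{algebra} is the triangle detection lemma of \cite{OS2,KMOS}, and signs like ours appear in \cite{LRS}. The map $\Phi$ is a relative version of Ruberman's one-parameter invariant of a product of two reflections \cite{Ru}. Proposition \ref{loop} is the Floer form of a known formula, see \cite{OS1,Q} for closed manifolds and \cite{DLVW} for other Floer theories; we include a proof. We quote the general construction of cobordism maps and the blow-up formula, in the form stated in Section 2. Neither depends on a surgery triangle.

\section{The cobordisms}

Put $Y_2=Y$ and read indices modulo 3. Let $K_n\subset Y_n$ be the core of the filling solid torus. The surgery cobordism $W_n:Y_n\to Y_{n+1}$ consists of one 2-handle attached along $K_n$. (In \cite{MW3} our $W_1,W_2,W_0$ are called $W_1,W_0,\bar W_2$.) The cocore of $W_n$ and the core of $W_{n+1}$ form a sphere $E_n\subset W_n\cup W_{n+1}$ of square $-1$.

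Capping off a Seifert surface gives generators $\Sigma_0$ of $H_2(Y_0)$ and $\Sigma_1$ of $H_2(W_1)$. We label the $\spinc$ structures on $Y_0$, $W_0$, $W_2$ by $\la c_1(\s_k),\Sigma_0\ra=2k$, and those on $W_1$ by $\la c_1(\s_\ell),\Sigma_1\ra=2\ell+1$. Define a sign $\varepsilon$ by
$$\varepsilon(\s_k)=(-1)^k \hbox{ on } W_0,\qquad \varepsilon(\s_\ell)=(-1)^\ell \hbox{ on } W_1,\qquad \varepsilon=1 \hbox{ on } W_2 .$$
On a composite, $\varepsilon$ is the product of the signs of the restrictions. A sign is {\em odd along} a sphere $E$ if $\varepsilon(\s+PD[E])=-\varepsilon(\s)$ for all $\s$.

\begin{Lem}\label{signs}
On a composite containing $W_n\cup W_{n+1}$, the sign $\varepsilon$ is odd along $E_n$.
\end{Lem}

\proof Adding $PD[E_n]$ changes $k$ by $E_n\cdot\Sigma_0$ and $\ell$ by $E_n\cdot\Sigma_1$. The class $\Sigma_1$ meets both the core and the cocore of $W_1$ once, so $E_0\cdot\Sigma_1$ and $E_1\cdot\Sigma_1$ are $\pm1$. The sphere $E_2$ crosses $Y_0$ along $K_0$, so $E_2\cdot\Sigma_0=\pm1$. In each case the other surfaces entering $\varepsilon$ are disjoint from the sphere.
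\endproof

\subsection{Splitting of the triple cobordism}

Fix $n$ and write $X=W_n\cup W_{n+1}\cup W_{n+2}$, $E=E_n$, $E'=E_{n+1}$. The two spheres meet in one point. Let $N$ be a regular neighbourhood of their union, and put $Y^\#=Y_n\#(S^1\times S^2)$.

\begin{Lem}\label{split}
There is a splitting $X=X'\cup_{Y^\#}V$, where $X'=(I\times Y_n)\natural N$ and $V$ is a 2-handle attached along a knot $\gamma$. Let $Z:Y^\#\to Y_n$ be the 3-handle attached along $S=\{pt\}\times S^2$. Then:

(i) $X'\cup Z=(I\times Y_n)\#\CPb$, with exceptional sphere $E$.

(ii) $V$ is obtained from $Z$ by surgery on a pushed-in copy of $\gamma$.

(iii) With suitable orientations $[\gamma]=[\gamma_0]+[K_n]$, where $\gamma_0$ bounds a disk $\nu_0\subset N$ with $\nu_0\cdot E=\pm1$ and $\nu_0\cdot E'=0$.

(iv) $\varepsilon$ is pulled back from a sign on $X'$ which is odd along $E$ and $E'$.
\end{Lem}

\proof The handles of $X$ are attached along $K_n$, a $(-1)$-framed meridian of $K_n$, and a $(-1)$-framed meridian of that meridian (cf.\ \cite[\S5]{KMOS}). The last two curves form a Hopf link in a ball, with trace $N$. Attach them first, and let $V$ be the remaining handle. Blowing down $E$ leaves a 0-framed unknot, so $N=(S^2\times D^2)\#\CPb$ and $[S]=\pm[E]\pm[E']$. The 3-handle cancels this unknot, which proves (i). The knot $\gamma$ is the band sum of $K_n$ with the boundary $\gamma_0$ of a normal disk of $E$, which proves (iii).

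In particular $\gamma$ meets $S$ once. So the reversed cobordism $\bar V$, a 2-handle with belt circle $\gamma$, is cancelled by $Z$. Surgery on $\gamma$ turns a collar of $Y^\#$ into $V\cup\bar V$, hence turns $Z$ into $V\cup\bar V\cup Z=V$. This is (ii).

Restriction of $\spinc$ structures from $X$ to $X'$ is onto, and its fibres are the orbits of $PD[S]$. By Lemma \ref{signs}, adding $PD[S]$ changes $\varepsilon$ twice. This gives (iv).
\endproof

\subsection{Metrics and perturbations}

All 3-manifolds are closed and connected, and carry a metric and an admissible perturbation. We write $\check C(M)$ for the integral complex of \cite[\S22]{KM}, summed over $\spinc$ structures, and $\HM(M)$ for its homology. Every element of $\HM(M)$ is killed by a power of $U$. Cobordisms carry homology orientations, and composites carry the composite orientation.

Let a cobordism $W$ be cut into consecutive cobordisms by at most two disjoint hypersurfaces. A {\em datum} on $W$ consists of a metric, a perturbation, and a neck length in $[0,\infty]$ at each hypersurface, as in \cite[\S\S24.1, 26.1]{KM}. It is {\em broken} at a neck of infinite length. A neck of length zero, carrying no perturbation, may be forgotten. Data and paths of data are always taken regular, and any two data can be joined by a path.

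A {\em weight} is an integer valued function $\omega$ on $\spinc(W)$ which is a product of functions of the restrictions to the pieces. Counting isolated solutions with weight $\omega$, for a datum $p$ or over a path $P$, defines operators $m^\omega(p)$ and $m^\omega(P)$ from the incoming to the outgoing complex. The sums are finite on each generator. The operator $m^\omega(P)$ is additive under concatenation and changes sign when $P$ is reversed. For operators attached to paths, $f\simeq g$ means that $f-g=\partial L-L\partial$ for some $L$.

\begin{Pro}\label{formal}
(a) $m^\omega(p)$ is a chain map. For a path $P$ from $p_0$ to $p_1$,
$$\partial\, m^\omega(P)+m^\omega(P)\,\partial=m^\omega(p_1)-m^\omega(p_0).$$

(b) The operator of a broken datum, or of a path of broken data which moves on one piece only, is the composite of the operators of the pieces.

(c) If $P$ is a closed loop, then $m^\omega(P)\simeq0$.

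(d) Let $\rho$ be a diffeomorphism supported away from the ends and the necks, preserving the homology orientation. Then $m^\omega(\rho^*P)=m^{\omega\circ\rho^*}(P)$, and likewise for a single datum.
\end{Pro}

We quote this statement. Parts (a) and (b) are the invariance and composition laws of \cite[\S\S25.3, 26.1]{KM}, and (d) is the naturality of the construction. Part (c) is the same count of ends with one more parameter, over a disk which fills the loop in the contractible space of data. See \cite{Bl} for families of any dimension, and \cite{LRS,Fre} for their orientations.

We write $m_\s$ for the contribution of one $\spinc$ structure, and $W_*$ for the map on homology with weight 1. In formulae on homology, the sign $\pm$ may depend on the $\spinc$ structure and on the degree modulo 2. We also quote the blow-up formula \cite[\S39.3]{KM}: on $(I\times M)\#\CPb$, with exceptional sphere $E$,
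\begin{equation}\label{blowup}
m_\s=\pm U^{j(j+1)/2}\quad\hbox{on homology, if } |\la c_1(\s),E\ra|=2j+1 .
\end{equation}

\subsection{Twisted counts}

Let $\nu$ be a 2-chain in $W$ with $\partial\nu=\eta_+-\eta_-$, where $\eta_\pm$ are 1-cycles in the two ends. The homotopy classes $z$ of configurations with given limits form an affine space over $H^2(W,\partial W)$. The number $\frac{i}{4\pi}\int_\nu F_{A^t}$ depends only on $z$. We make it an integer $\lambda(z)$ by adding a constant for each critical point, and one for each pair of boundary $\spinc$ structures. Then
\begin{equation}\label{lambda}
\lambda(z+c)=\lambda(z)+\la c,\nu\ra,\qquad c\in H^2(W,\partial W).
\end{equation}
On cylinders we use $\nu=\R\times\eta$, so that $\lambda$ is additive under breaking of trajectories.

Counting each solution with the factor $t^{\lambda(z)}$ gives operators $\partial^t$ and $m^t$ over $\Z[t,t^{-1}]$. These are the operators with local coefficients of \cite[\S\S22.6, 23.3]{KM}, and they satisfy (a). The Bockstein
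$$\beta_\eta=\frac{d}{dt}\Big|_{t=1}\partial^t$$
induces the usual action of $[\eta]\in H_1$ on $\HM$. It has degree $-1$, is linear in $[\eta]$, commutes with $U$, and has square zero. Differentiating the chain map identity gives $\beta_{\eta_+}W_*=W_*\beta_{\eta_-}$.

\section{Geometric limits}

This section contains the one neck stretching argument that we need beyond Section 2. It involves only zero-dimensional moduli spaces.

\begin{Pro}\label{loop}
The cobordisms of Lemma \ref{split} satisfy $V_*=\pm Z_*\beta_\gamma$.
\end{Pro}

\proof Write $V=Z^\circ\cup_RQ_0$ and $Z=Z^\circ\cup_RQ_1$, where
$$R=S^1\times S^2,\qquad Q_0=D^2\times S^2,\qquad Q_1=S^1\times D^3 .$$
We show that both sides are given by the same count on $Z^\circ$.

\medskip\noindent{\bf Step 1: the right hand side.} Fix a spin structure on $Q_1$, so that a $\spinc$ connection there is a $U(1)$-connection. Let $h\in\R/\Z$ be its holonomy around the core, and let $h_0$ be a generic value. Define $m^h$ like the cobordism map of $Z$, but counting the points with $h=h_0$ in the one-dimensional moduli spaces.

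Integration of the curvature over the annulus from $\gamma$ to the core, normalized as above, gives a real lift of $h-h_0$. Its integer part is additive under breaking, and jumps exactly where $h=h_0$. Count the ends of the one-dimensional moduli spaces with this integer as weight. The jumps contribute $m^h$. The ends contribute the map of $Z$ composed with $\beta_\gamma$, together with a null-homotopic term. Hence $m^h$ induces $\pm Z_*\beta_\gamma$.

\medskip\noindent{\bf Step 2: the caps.} Give $R$ the product metric, and give $Q_0,Q_1$ metrics of positive scalar curvature which are cylindrical near $R$. Use small perturbations as in \cite[\S36.1]{KM}. The critical points on $R$ are then reducible. They lie over the maximum and the minimum of a function on the circle of flat connections.

By the Weitzenb\"ock formula, all finite energy solutions on $Q_0$, $Q_1$ and $\R\times R$ are reducible. Their Dirac operators have no $L^2$ kernel, and on the caps no cokernel. So a solution on a cap has a boundary-unstable limit, and a trajectory on $R$ which starts at a boundary-unstable point also ends at one. Over each connection on a cap, the solutions whose limit belongs to the $(i+1)$-st negative eigenvalue form a copy of $\C^i$.

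The curvature equation on $Q_0$ has a single solution, which generically tends to the minimum. On $Q_1$ its solutions form a circle on which $h$ has degree $\pm1$, and those with $h=h_0$ generically tend to the minimum. Let $\mathfrak c$ be the critical point over the minimum which belongs to the first negative eigenvalue. We conclude that on $Q_0$, and on $Q_1$ with the constraint $h=h_0$, isolated solutions occur only with limit $\mathfrak c$. In both cases their signed number is $\pm1$.

\medskip\noindent{\bf Step 3: the neck.} Fix a cycle $x\in\check C(Y^\#)$ and regular data on $Z^\circ$, and stretch along $R$. By the energy bounds, finitely many moduli spaces enter the image of $x$ under the map of $V$ or under $m^h$. A sequence of their points, with neck length tending to infinity, has a broken limit \cite[\S\S24.6, 26.1]{KM}. It consists of a solution on the cap, a solution on $Z^\circ$, and possibly trajectories on $R$ and on the two ends.

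By Step 2, every critical point on $R$ in this limit is boundary-unstable. Hence the pieces on the cap and on $R$ are unobstructed. The piece on $Z^\circ$ is boundary-obstructed only if it runs from a stable point on $Y^\#$ to an unstable point on $Y_n$, just as when the end $R$ is absent. The usual dimension count therefore applies: any trajectory in the limit would force the original moduli space to have positive dimension. So the limit is a pair of isolated solutions, which meet at $\mathfrak c$.

Conversely, gluing at $\mathfrak c$ is unobstructed, and each such pair is the limit of exactly one end of the moduli space parameterized by the neck length \cite[\S\S24.7, 26.1]{KM}. For the reducible entries of the two maps, the count and the gluing take place inside the reducible locus. Thus, for a long neck, each relevant entry of either map counts the isolated solutions on $Z^\circ$ with limit $\mathfrak c$ on $R$.

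\medskip\noindent{\bf Step 4: the signs.} Orient the determinant lines of the two caps, including the constraint on $Q_1$. Excision then identifies the determinant line of a configuration on $V$ with that of the constrained problem on $Z$. This identification is continuous in the configuration on $Z^\circ$, and commutes with attaching cylinders at the two ends, up to the sign rule for graded lines. The orientations of \cite[\S25.2]{KM} are produced from a homology orientation by these same two operations, continuation and attaching cylinders. So the two counts differ by a sign which depends only on the degree modulo 2 and on the $\spinc$ structure of $Z^\circ$. The latter is trivial on $R$, so it extends uniquely to $Z$ and is determined by its restriction to $Y^\#$.
\endproof

\section{The chain homomorphisms}

We now write $m$ for $m^\varepsilon$. Choose data $p_n$ on $W_n$, and define
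$$F_n=m(p_n):\check C(Y_n)\to\check C(Y_{n+1}).$$

\subsection{The reflection}

Let $E$ be a sphere of square $-1$ in a cobordism $W$, disjoint from the necks, and let $\varepsilon$ be a sign which is odd along $E$. A neighbourhood of $E$ is a punctured $\CPb$. Complex conjugation, isotoped to the identity near the puncture, extends to a diffeomorphism $\rho$ of $W$. It acts trivially on $H^1$ and on the orthogonal complement of $[E]$, so it preserves the homology orientation.

Put $a(\s)=\la c_1(\s),E\ra$, an odd integer. The map $\rho$ conjugates the $\spinc$ structure on $\CPb$ and changes nothing outside. So it acts on homotopy classes of configurations by the involution
\begin{equation}\label{action}
\rho^*z=z+a(\s)\,PD[E].
\end{equation}
In particular $\rho^*$ changes the sign of both $a$ and $\varepsilon$. Let $\varepsilon_+$ be equal to $\varepsilon$ where $a>0$, and to zero elsewhere. Then
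\begin{equation}\label{half}
\varepsilon_+-\varepsilon_+\circ\rho^*=\varepsilon .
\end{equation}

\begin{Def}
For a datum $p$, put $J_E(p)=m^{\varepsilon_+}(P_\rho)$, where $P_\rho$ is a path from $\rho^*p$ to $p$.
\end{Def}

By Proposition \ref{formal} (c), this is independent of the path up to $\simeq$. If $p$ is broken, we move only on the piece containing $E$. By (b), $J_E(p)$ is then the composite of the operator $J_E$ of that piece with the maps of the other pieces.

\begin{Lem}\label{J}
(i) $\partial J_E(p)+J_E(p)\partial=m(p)$.

(ii) If $P$ runs from $p$ to $p'$, then $J_E(p')-J_E(p)\simeq m(P)$.
\end{Lem}

\proof By (a), (d) and (\ref{half}), the left side of (i) is $m^{\varepsilon_+}(p)-m^{\varepsilon_+}(\rho^*p)=m(p)$. For (ii), apply (c) to the loop $\rho^*p\to p\to p'\to\rho^*p'\to\rho^*p$, whose second and fourth sides are $P$ and the reverse of $\rho^*P$. These two sides contribute $m^{\varepsilon_+}(P)-m^{\varepsilon_+}(\rho^*P)=m(P)$.
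\endproof

\subsection{The composite map}

On $W_n\cup W_{n+1}$, choose a path $P_n$ from the broken datum $(p_n,p_{n+1})$ to a datum $q_n$ with neck length zero. Define
$$H_n=J_{E_n}(q_n)-m(P_n),\qquad \Phi_n=F_{n+2}H_n-H_{n+1}F_n .$$
By Proposition \ref{formal} and Lemma \ref{J},
\begin{equation}\label{null}
\partial H_n+H_n\partial=F_{n+1}F_n .
\end{equation}
So $\Phi_n$ anticommutes with $\partial$ and acts on $\HM(Y_n)$. On the cobordism $X'$ of Lemma \ref{split}, fix a datum $p'$ and put
$$\Phi'=J_E(p')-J_{E'}(p'):\check C(Y_n)\to\check C(Y^\#).$$
This also anticommutes with $\partial$.

\begin{Lem}\label{factor}
On homology, $\Phi_n=\pm V_*\Phi'$.
\end{Lem}

\proof Let $p$ be a datum on $X$ with necks of length zero at $Y_{n+1}$ and $Y_{n+2}$. Choose a path $P'$ from $(q_n,p_{n+2})$ to $p$ which has no neck at $Y_{n+1}$. Choose a path $P''$ from $(p_n,q_{n+1})$ to $p$ which has no neck at $Y_{n+2}$. Lemma \ref{J} (ii) gives
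\begin{align*}
J_E(p)&\simeq F_{n+2}H_n+m(P_n\times p_{n+2})+m(P'),\\
J_{E'}(p)&\simeq H_{n+1}F_n+m(p_n\times P_{n+1})+m(P'').
\end{align*}
In each line, the last two terms belong to a path from $(p_n,p_{n+1},p_{n+2})$ to $p$. By (c) they cancel in the difference, so $\Phi_n\simeq J_E(p)-J_{E'}(p)$.

By Lemma \ref{J} (ii) again, this difference does not depend on $p$ up to $\simeq$. Both spheres miss $Y^\#$, so we may move $p$ to a datum broken along $Y^\#$. By Lemma \ref{split} (iv), the difference is then $\Phi'$ followed by the map of $V$.
\endproof

\section{Injectivity and surjectivity of $\Phi_n$}

Lemma \ref{factor} and Proposition \ref{loop} give
\begin{equation}\label{reduce}
\Phi_n=\pm Z_*\beta_\gamma\Phi' .
\end{equation}
Thus we only need the Bockstein of $\Phi'$, and this can be read off from (\ref{action}).

\begin{Lem}\label{bockstein}
Let $\nu$ be a 2-chain in $X'$ with $\partial\nu=\eta_+-\eta_-$ and $\nu\cdot E'=0$. Put $e=\nu\cdot E$ and $a(\s)=\la c_1(\s),E\ra$. Then, on homology,
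$$\beta_{\eta_+}\Phi'+\Phi'\beta_{\eta_-}=e\sum_{a(\s)<0}\varepsilon(\s)\,a(\s)\,m_\s(p').$$
\end{Lem}

\proof We repeat Lemma \ref{J} (i) with the twisted counts. Pull-back by $\rho$ identifies the solutions for $p'$ in $\s$ with the solutions for $\rho^*p'$ in $\rho^*\s$. By (\ref{lambda}) and (\ref{action}), it adds $e\,a(\s)$ to $\lambda$. Therefore
$$\partial^tJ^t_E+J^t_E\partial^t=\sum_{a(\s)>0}\varepsilon(\s)\,m^t_\s(p')+\sum_{a(\s)<0}\varepsilon(\s)\,t^{e\,a(\s)}\,m^t_\s(p').$$
For $E'$ no power of $t$ appears, and the right side is $\sum_\s\varepsilon(\s)m^t_\s(p')$. Subtracting,
$$\partial^t\Phi'^{\,t}+\Phi'^{\,t}\partial^t=\sum_{a(\s)<0}\varepsilon(\s)\,(t^{e\,a(\s)}-1)\,m^t_\s(p').$$
Differentiate at $t=1$ and apply the result to a cycle. The derivative of $\Phi'^{\,t}$ contributes only a boundary.
\endproof

\begin{Pro}\label{invertible}
The map $\Phi_n$ is an automorphism of $\HM(Y_n)$. More precisely, let $\beta=\beta_{K_n}$. Then $\Phi_n=\pm\Theta+B$, with $\Theta$ as in (\ref{theta}), where $B$ vanishes on $\ker\beta$ and takes values in $\ker\beta$. The map $B$ preserves the $\spinc$ structure, and does not raise the degree when that structure is torsion. It is zero for $n=1,2$.
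\end{Pro}

\proof Substitute $\beta_\gamma=\beta_{\gamma_0}+\beta_{K_n}$ in (\ref{reduce}). For the first term use Lemma \ref{bockstein} with $\nu=\nu_0$, so that $e=\pm1$ and $\eta_-=0$. Since $X'\cup Z=(I\times Y_n)\#\CPb$, the composition law and (\ref{blowup}) give
$$Z_*\beta_{\gamma_0}\Phi'=\sum_{j\ge0}\pm(2j+1)U^{j(j+1)/2}=\pm\Theta .$$
For the second term use $\nu=I\times K_n$, which misses both spheres, so that $e=0$. The same cylinder continues through $Z$. We obtain
$$B=\pm Z_*\beta_{K_n}\Phi'=\pm (Z_*\Phi')\,\beta=\pm\beta\,(Z_*\Phi').$$
Since $\beta^2=0$, the map $B$ kills $\ker\beta$ and takes values in it. It is zero if $H_1(Y_n)=0$.

The operator $Z_*\Phi'$ is a one-parameter count on $(I\times Y_n)\#\CPb$. So it preserves the $\spinc$ structure, and in the torsion case its terms have degrees $1-j(j+1)\le1$. Hence $B$ does not raise the degree.

Finally, $\Phi_n$ acts as $\pm\Theta$ both on $\ker\beta$ and on the quotient by $\ker\beta$. As $U$ is locally nilpotent, $\Theta$ is invertible on both.
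\endproof

\section{Exactness and the connecting homomorphism}

Let $\Cone(F_n)=C_n\oplus C_{n+1}$, with differential $(x,y)\mapsto(-\partial x,F_nx+\partial y)$, and let $pr$ be the projection to the first summand.

\begin{Lem}\label{algebra}
Let $F_n:C_n\to C_{n+1}$, $n\in\Z/3$, be chain maps, and let $H_n$ satisfy (\ref{null}). Suppose that each $\Phi_n=F_{n+2}H_n-H_{n+1}F_n$ is invertible on homology. Then the maps $F_n$ form an exact sequence on homology. The map
$$\alpha_n:\Cone(F_n)\to C_{n+2},\qquad \alpha_n(x,y)=H_nx+F_{n+1}y,$$
is a quasi-isomorphism, and $F_{n+2}\alpha_n$ is homotopic to $\Phi_n\circ pr$.
\end{Lem}

\proof By (\ref{null}), $\alpha_n$ is a chain map, and $(x,y)\mapsto H_{n+1}y$ is the required homotopy. Also
$$F_n\Phi_n+\Phi_{n+1}F_n=\partial H_{n+2}H_n-H_{n+2}H_n\partial .$$
On homology, therefore, $\Phi_n$ maps $\ker F_n$ onto itself. Since $\ker F_n$ is the image of $pr$, we get
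$$\ker F_n=\Phi_n(\ker F_n)=\mathrm{im}\,(F_{n+2}\alpha_n)\subset\mathrm{im}\,F_{n+2}.$$
The opposite inclusion is (\ref{null}). Now compare the long exact sequence of the cone with this exact sequence, by the maps $1,1,\alpha_n,\Phi_n,-\Phi_{n+1}$. The five lemma shows that $\alpha_n$ is a quasi-isomorphism.
\endproof

Our complexes are free over $\Z$, so quasi-isomorphisms between them are homotopy equivalences. Proposition \ref{invertible} and Lemma \ref{algebra} give the following.

\begin{The}\label{main}
For all metrics and admissible perturbations, the sequence
$$\cdots\to\HM(Y_1)\stackrel{F_1}{\longrightarrow}\HM(Y)\stackrel{F_2}{\longrightarrow}\bigoplus_k\HM(Y_0,\s_k)\stackrel{F_0}{\longrightarrow}\HM(Y_1)\to\cdots$$
is exact over $\Z$. The chain maps $(F_1,F_2,\Phi_1^{-1}F_0)$ form a distinguished triangle, and $\Phi_1=\pm\Theta$ on homology.
\end{The}

\begin{Rem}\rm
The hypothesis that $Y$ is a homology sphere was needed for exactness only in Lemma \ref{signs}. Modulo 2, the same proof applies to any framed knot in any closed oriented 3-manifold.
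\end{Rem}

\section{The surgery triangle}

We now pass to the irreducible complexes. Recall from \cite[\S22]{KM} that $\check C=C^o\oplus C^s$, where $C^o$ is generated by the irreducible critical points and $C^s$ by the boundary-stable ones. The reducible critical points generate a complex $\bar C=C^s\oplus C^u$, with homology $\overline{HM}$. There is a chain map $i:\bar C\to\check C$, which is the inclusion on $C^s$ and an isomorphism on homology in high degrees.

Give $Y$ and $Y_1$ their absolute gradings, and grade $(Y_0,\s_0)$ so that the $\s_0$ part of $F_2$ has degree 0. By the index formula, the $\s_0$ part of $F_0$ has degree $-1$, and the $\s_\ell$ part of $F_1$ has degree $-\ell(\ell+1)$. The group $\overline{HM}$ is $\Z$ in each even degree for $Y$ and $Y_1$, and $\Z$ in every degree for $(Y_0,\s_0)$, and $U$ is invertible on it \cite[\S35.1]{KM}. For $k\neq0$ there are no reducibles, and $\bigoplus_{k\ne0}\HM(Y_0,\s_k)$ is finitely generated.

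\begin{Def}
Let $d$ be even. The perturbations have {\em level} $d$ if, before blowing up, $Y$ and $Y_1$ each have one reducible critical point and $(Y_0,\s_0)$ has two, and if in all three cases $C^s$ is the part of $\bar C$ of degree at least $d$.
\end{Def}

Such perturbations exist for all metrics and all even $d$. Start with one having the stated number of reducibles. Add a cylinder function \cite[\S11.1]{KM} which vanishes on the reducible locus and, near each reducible critical point, is a Hermitian form in finitely many eigencoordinates of the spinor. This moves any desired number of eigenvalues across zero, and each crossing shifts the lowest boundary-stable degree by 2. A further small perturbation restores admissibility.

At level $d$, the complex $\bar C$ has the same rank as its homology in each degree, so $\bar\partial=0$. Hence $C^s$ is a subcomplex of $\check C$ with zero differential. The quotient $C_*(Y_n)=\check C(Y_n)/C^s$ is the irreducible complex: it is generated by the irreducible monopoles, and its differential counts irreducible flow lines. Let $\pi$ be the projection. Let $w_n$ be the $C^o\to C^o$ entry of $F_n$, which counts the irreducible monopoles on $W_n$ with the signs $\varepsilon$.

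\begin{The}\label{irred}
For perturbations of sufficiently large level $d$, the $w_n$ are chain maps, and
$$C_*(Y_1)\stackrel{w_1}{\longrightarrow}C_*(Y)\stackrel{w_2}{\longrightarrow}\bigoplus_kC_*(Y_0,\s_k)\stackrel{w_0}{\longrightarrow}C_*(Y_1)[-1]$$
induces a long exact sequence on integral homology. There is a homotopy equivalence $\Cone(w_1)\to\bigoplus_kC_*(Y_0,\s_k)$ extending $w_2$. Under it, $w_0$ is the connecting map followed by a homotopy automorphism of $C_*(Y_1)$, which on homology is $\pm\Theta$. After removing this automorphism, the triangle is distinguished.
\end{The}

\proof Take $d$ so large that $i_*$ is an isomorphism in degrees $\ge d-1$, and that $F_0$ maps $\bigoplus_{k\neq0}\HM(Y_0,\s_k)$ into degrees $<d$. These conditions do not depend on the perturbations. Let $L_n\subset\HM(Y_n)$ be the sum of the parts of degree $<d$ and of the summands with $k\ne0$. Then
$$\HM(Y_n)=C^s\oplus L_n,\qquad F_n(L_n)\subset L_{n+1},$$
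and $\pi$ identifies $L_n$ with the homology of $C_*(Y_n)$. The maps $U$, $\beta$ and $B$ of Proposition \ref{invertible} preserve $L_n$. So the last paragraph of its proof shows that $\Phi_n$ is an automorphism of $L_n$.

\medskip\noindent{\bf Claim:} $F_n$ preserves $C^s$, so that $\pi F_n=w_n\pi$.

By \cite[\S25.3]{KM}, the $C^s\to C^o$ entry of $F_n$ is $-m^u_o\bar\partial^s_u-\partial^u_o\bar m^s_u$. Here $\bar m^s_u$ is the $C^s\to C^u$ entry of the map $\bar F_n$ on $\bar C=\overline{HM}$. As $\bar\partial=0$, it suffices to show that $\bar F_n$ preserves the degrees $\ge d$. This is clear for $\bar F_2$. It holds for $\bar F_0$ because the target vanishes in the odd degree $d-1$.

We show that $\bar F_1=0$. In a large even degree, $F_0$ vanishes on $\HM(Y_0,\s_0)$ by parity. So by Theorem \ref{main}, $\bar F_2:\Z\to\Z$ is onto in that degree. Since $U$ is invertible, $\bar F_2$ is injective in all degrees. Now $F_2F_1=0$ on homology. Hence each homogeneous part of $\bar F_1$ vanishes in high degrees, and therefore everywhere. This proves the Claim.

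\medskip
The cycles are a direct summand of $\check C$. So the projection $\HM\to C^s$ along $L_n$ is induced by a chain map $r:\check C\to C^s$, which is the identity on $C^s$. Let $\sigma$ be the inverse of the isomorphism $\pi:\ker r\to C_*(Y_n)$. It is a chain map, it induces the inclusion of $L_n$, and $\sigma\pi=1-r$.

Put $h_n=\pi H_n\sigma$. The Claim and (\ref{null}) give $\partial h_n+h_n\partial=w_{n+1}w_n$, and
$$w_{n+2}h_n-h_{n+1}w_n=\pi\Phi_n\sigma+\pi H_{n+1}\,rF_n\sigma .$$
If $x$ is a cycle, then $F_n\sigma x$ represents a class in $L_{n+1}$, so $rF_n\sigma x=0$. Thus the left side acts on homology as the automorphism $\Phi_n|_{L_n}$. Lemma \ref{algebra}, applied to $w_n$ and $h_n$, gives all the assertions.
\endproof

In particular, the short exact sequence
$$0\to C_*(Y_1)\to\mathrm{Cyl}(w_1)\to\Cone(w_1)\to0$$
has middle term homotopy equivalent to $C_*(Y)$ and last term homotopy equivalent to $\bigoplus_kC_*(Y_0,\s_k)$, and its two maps correspond to $w_1$ and $w_2$.

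\end{document}
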